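\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\cliques}{\textup{cliques}}
\newcommand{\cp}{\textup{cap}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\overline N}

\begin{document}

\noindent{\Large\bfseries Cliques in Graphs Excluding an Arbitrary Minor}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\emph{Abstract.} How many $k$-cliques can an $n$-vertex graph have if it excludes a given connected $t$-vertex graph $H$ as a minor? We give a tight bound for a wide class of sparse graphs $H$. If $H$ is $d$-degenerate, with connectivity $\kappa$ and maximum degree at most $t/(20d)$, and $k\geq k_0(d)$, then the number is at most $\frac{n-\kappa+1}{t-\kappa}\binom{t-1}{k}$, which is attained by cockades of $K_{t-1}$. For every $H$, we determine the answer up to a factor $(1+o(1))^k$ when $k=o(t)$ is large and avoids a few intervals that are short on a logarithmic scale. The answer is given by an integer programme on $H$. For $H=K_t$ it undergoes infinitely many phase transitions, near $k=t^{1/4},t^{1/9},t^{1/16},\dots$

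\section{Introduction}

Let $\cliques(G,k)$ denote the number of $k$-cliques in a graph $G$, and let $\cliques(n,H,k)$ denote its maximum over all $n$-vertex graphs with no $H$-minor. Throughout, $H$ is a connected graph with $t$ vertices.

The case $k=2$ is classical. Kostochka~\cite{Kos} and Thomason~\cite{Th84} showed that $K_t$-minor-free graphs have $O(nt\sqrt{\log t})$ edges, and Thomason~\cite{Th01} found the asymptotically best constant. Myers and Thomason~\cite{MT} extended this to dense graphs $H$, by means of an optimal weighting of $V(H)$ with real numbers.

For larger $k$, most work concerns $H=K_t$. Wood~\cite{Wood} solved the problem for $t\leq 9$ and found the order of magnitude for fixed $k$. He left open the case in which $k$ grows with $t$. Shi and Wei~\cite{SW} showed that Tur\'an graphs determine $\cliques(n,K_t,k)/n$ up to a factor $1+o(1)$ in the exponent when $t-k\gg\log t$. Their finer estimates apply when $k\gg t^{1/2}\log^{5/4}t$, and they remark that random graphs do slightly better than Tur\'an graphs when $k\ll\log\log t$. For arbitrary $H$, Fox and Wei~\cite{FW} determined the maximum total number of cliques up to a factor $2^{o(t)}$. Exact results for non-complete $H$ are scarce. Luo~\cite{Luo} obtained them for paths and cycles; see \cite{ZP} for trees excluded as subgraphs.

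Here is a simple construction. Say $H$ has connectivity $\kappa$, and paste copies of $K_{t-1}$ on a common clique $X$ of size $\kappa-1$. The result is a $(K_{t-1},\kappa-1)$-cockade. In an $H$-model, the branch sets that avoid $X$ would all lie in one copy, so the model would have at most $t-1$ branch sets. Hence, if $k\geq\kappa$ and $t-\kappa$ divides $n-\kappa+1$, then
\begin{equation}\label{cockade}
\cliques(n,H,k)\geq\frac{n-\kappa+1}{t-\kappa}\binom{t-1}{k}.
\end{equation}
Our first theorem says that for sparse $H$ nothing does better.

\begin{thm}\label{Exact}
For every integer $d\geq2$ there are constants $c$ and $k_0>c$ with the following property. Let $H$ be a connected $d$-degenerate graph with $t$ vertices and connectivity $\kappa$. Let $k_0\leq k\leq t-1$ and $n\geq t$.
\begin{itemize}
\item[(a)] If $H$ has maximum degree at most $t/(20d)$, then
$$\cliques(n,H,k)\leq\frac{n-\kappa+1}{t-\kappa}\binom{t-1}{k},$$
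with equality whenever $t-\kappa$ divides $n-\kappa+1$.
\item[(b)] With no assumption on the maximum degree, $\cliques(n,H,k)\leq\frac{n}{t-c}\binom{t-1}{k}$.
\end{itemize}
\end{thm}

For example, Luo's bounds extend to every connected planar graph $H$ with maximum degree at most $t/100$, once $k$ exceeds an absolute constant. Some degree condition is necessary in (a); see Section~\ref{Sparse}.

When $H$ is dense relative to $k$, random graphs beat cockades. To measure by how much, for real $\lambda>1$ define
$$\beta(H,\lambda):=\min\Big\{\sum_{v\in V(H)}w(v)\;:\;w:V(H)\to\{1,2,3,\dots\},\ \sum_{uv\in E(H)}\lambda^{-w(u)w(v)}\leq t\Big\}.$$
This is modelled on the parameter of Myers and Thomason~\cite{MT}, where the weights are real and $\lambda=t$. Here $\lambda$ will be roughly $k$, and it is essential that the weights are integers.

\begin{thm}\label{General}
For all sufficiently small $\eps>0$, every connected graph $H$ with $t$ vertices, and all $n\geq t$ and $\eps^{-10}\leq k\leq\eps t$,
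$$n\Big(\frac{e^{1-6\eps}\min\{n,\beta(H,\eps^{-1}k\log^2t)\}}{k}\Big)^{k-1}\leq\cliques(n,H,k)\leq n\Big(\frac{e^{1+2\eps}\min\{n,\beta(H,\eps^5k)\}}{k}\Big)^{k-1}.$$
In particular, if $k$ lies outside at most $\eps^{-1}\log\log t$ intervals of the form $[a,\,a\eps^{-6}\log^2t)$, which depend only on $H$ and $\eps$, then
$$\cliques(n,H,k)=n\Big(\frac{e^{1+O(\eps)}\min\{n,\beta(H,k)\}}{k}\Big)^{k-1}.$$
\end{thm}

For complete graphs the answer is explicit, and the excluded intervals can be narrowed.

\begin{thm}\label{Complete}
Let $k=k(t)$ satisfy $k\to\infty$ and $k=o(t)$. Suppose that for each fixed integer $j\geq2$, either $k=\omega(t^{1/j^2})$ or $k=o((t/\log t)^{1/j^2})$. Then, uniformly for $n\geq t$,
$$\cliques(n,K_t,k)=n\Big((1+o(1))\,\frac{e\min\{n,\ell t\}}{k}\Big)^{k-1},\qquad\text{where }\ell:=\Big\lceil\sqrt{\tfrac{\log t}{\log k}}\Big\rceil.$$
\end{thm}

This covers every unbounded $k=t^{o(1)}$, and $k=t^\alpha$ for every $\alpha\in(0,1)\setminus\{\frac14,\frac19,\dots\}$. The Tur\'an graphs in \cite{SW} have fewer than $2t$ vertices and correspond to $\ell=2$. Thus for $\alpha<\frac14$ they fall short by a factor exponential in $k$. We do not settle the conjectures in \cite{Wood} on exact values for $K_t$-minor-free graphs.

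Logarithms are natural. A \emph{non-neighbour} of a vertex $v$ is a vertex other than $v$ that is not adjacent to $v$. Let $G(v)$ be the subgraph induced by the neighbours of $v$. For $X\subseteq V(G)$, let $\partial X$ be the set of vertices outside $X$ with a neighbour in $X$, and let $\NN(X):=V(G)\setminus(X\cup\partial X)$.

\section{Weightings and Degeneracy}

This section collects tools needed for all three theorems. Note that $\beta(H,\lambda)$ is at least $t$ and is non-increasing in $\lambda$. Multiplying the weights by a positive integer $s$ gives
\begin{equation}\label{scale}
\beta(H,\lambda^{1/s^2})\leq s\,\beta(H,\lambda).
\end{equation}
If $H$ has at most $dt$ edges, where $d>1$, then constant weights give
\begin{equation}\label{constant}
\beta(H,\lambda)\leq t\big\lceil\sqrt{\log d/\log\lambda}\big\rceil.
\end{equation}

The next proof uses random branch sets with few common non-neighbours, an idea from Thomason's work~\cite{Th84,Th01}.

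\begin{lem}\label{Dense}
Let $0<\eps\leq1$ and $\lambda\geq2$. If $G$ has $m\geq(1+\eps)\beta(H,\lambda)$ vertices, each with at most $\eps^3m/(512\lambda)$ non-neighbours, then $H$ is a minor of $G$.
\end{lem}

\begin{proof}
Let $w$ attain $\beta(H,\lambda)$. Put $\delta:=\eps/4$ and $p:=\delta^2/(8\lambda)$. Then every vertex has at most $p\delta m$ non-neighbours, and $m-\beta(H,\lambda)\geq2\delta m$.

For each $v\in V(H)$ in turn, we choose a set $X_v$ of at most $w(v)$ unused vertices with $|\NN(X_v)|\leq2p^{w(v)}m$. Pick $x_1,\dots,x_{w(v)}$ independently and uniformly from the unused vertices, of which there are at least $\delta m$, and let $X$ be the set picked. Then $\mathbb E|\NN(X)|\leq p^{w(v)}m$. A \emph{defect} is either a vertex $x_i$ that is a non-neighbour of $x_1$, or an earlier neighbour $u$ of $v$ in $H$ with $X\subseteq\NN(X_u)$. The expected number of defects is at most
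$$pw(v)+\sum_u\big(2p^{w(u)}/\delta\big)^{w(v)}\leq pw(v)+\frac\delta4\sum_u\lambda^{-w(u)w(v)}.$$
By Markov's inequality, some outcome $X_v$ exceeds neither of these two bounds by more than a factor of 2.

In total there are at most $2pm+\delta t/2\leq\delta m$ defects. Each is repaired by adding to $X_v$ an unused common neighbour of two given vertices. One exists, since at least $\delta m>2p\delta m$ vertices are always unused. The resulting sets form an $H$-model.
\end{proof}

The next lemma is proved by finding a very dense minor of linear size; compare Nguyen~\cite{Ng}.

\begin{lem}\label{Degen}
For some absolute constant $c_0\in\mathbb N$, every $H$-minor-free graph is $c_0\beta(H,2)$-degenerate.
\end{lem}

\begin{proof}
Fix an integer $a$ with $p:=(15/16)^a\leq2^{-16}$. Let $m:=2\beta(H,2)$ and $s:=96am$. We show that every graph with minimum degree at least $16s$ has an $H$-minor.

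Following Mader~\cite{Mad68}, take a minimal nonempty minor with at least $8s$ times as many edges as vertices. It has no isolated vertex, it has a vertex of degree at most $16s$, and each edge is in at least $8s$ triangles. So some neighbourhood has at most $16s$ vertices and minimum degree at least $8s$. Every graph with average degree at least $4j$ has a $j$-connected subgraph~\cite{Mad72}. Hence we obtain a $2s$-connected graph $G$ with $N\leq16s$ vertices. Let $U$ be obtained from $V(G)$ by deleting at most $s$ vertices. Then $|U|\geq N/2$, every vertex has at least $s$ neighbours in $U$, and $G[U]$ is connected. It follows that every shortest path in $G[U]$ has at most 48 vertices.

We choose disjoint connected sets $Y_1,\dots,Y_{2m}$ in turn, with $|Y_i|\leq48a$ and $|\NN(Y_i)|\leq2pN$. Let $U$ be the set of unused vertices, and let $X$ consist of $a$ independent uniform samples from $U$. Then $\mathbb E|\NN(X)|\leq pN$, and for each earlier set $Y_i$ the probability that $X\subseteq\NN(Y_i)$ is at most $4p$. So some outcome has $|\NN(X)|\leq2pN$ and is non-adjacent to at most $16pm$ earlier sets. Join its vertices by shortest paths in $G[U]$ to form the next set.

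Contracting these sets gives $2m$ vertices spanning at most $32pm^2$ non-edges. At least $m$ of them have at most $64pm\leq m/1024$ non-neighbours. Apply Lemma~\ref{Dense} to $m$ such vertices, with $\eps=1$ and $\lambda=2$.
\end{proof}

The following counting lemma is due to Kleitman and Winston~\cite{KW}. The method was brought to this subject in \cite{LO,FW}.

\begin{lem}\label{Peel}
Let $\mathcal G$ be a class of graphs closed under induced subgraphs, and let $f(a,i)$ be the maximum number of $i$-cliques in a member with at most $a$ vertices. Suppose that every member with $m>a$ vertices has a vertex with at least $qm$ non-neighbours. If $b,s,i$ are integers with $b(1-q)^s\leq a$ and $0\leq s\leq i$, then $f(b,i)\leq\binom bsf(a,i-s)$.
\end{lem}

\begin{proof}
We show by induction on $m$ that $\cliques(G,i)\leq\binom msf(a,i-s)$ for every $m$-vertex $G\in\mathcal G$ with $m(1-q)^s\leq a$. This is immediate if $m\leq a$. Otherwise $s\geq1$, and some vertex $v$ has degree at most $(1-q)m$. Then
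\[\cliques(G,i)=\cliques(G-v,i)+\cliques(G(v),i-1)\leq\Big(\tbinom{m-1}{s}+\tbinom{m-1}{s-1}\Big)f(a,i-s).\qedhere\]
\end{proof}

\section{Almost Complete Graphs}

In this section and the next, fix $d\geq2$ and let $r:=256d+1$. Call an $m$-vertex graph $G$ \emph{almost complete} if $m\geq2r$ and every vertex has at most $m/(2r^2)$ non-neighbours. If $G$ has $z$ non-edges, then its \emph{capacity} is
$$\cp(G):=m-\lfloor64dz/m\rfloor.$$
Since $z\leq m^2/(4r^2)$, we have $\cp(G)\geq\frac{15}{16}m$. We show that $G$ has no more large cliques than the complete graph of order $\cp(G)$, and yet contains all the $d$-degenerate minors of that graph.

\begin{lem}\label{CapCount}
If $G$ is almost complete and $k\geq r$, then $\cliques(G,k)\leq\binom{\cp(G)}{k}$.
\end{lem}

\begin{proof}
By the Kruskal--Katona theorem~\cite{Kru,Kat}, a graph with at most $\binom yr$ $r$-cliques, where $y\geq r$ is an integer, has at most $\binom yk$ $k$-cliques. So assume $k=r$. Choose an $r$-set uniformly at random. Given that it contains a particular non-edge, the expected number of other non-edges that it contains is at most
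$$2\cdot\frac{m}{2r^2}\cdot\frac rm+\frac{zr^2}{m^2}\leq\frac12.$$
Hence it contains a non-edge with probability at least $zr(r-1)/(2m^2)=128drz/m^2$. With $\sigma:=m-\cp(G)$, this is at least $r\sigma/(m-r)$. Therefore $\cliques(G,r)\leq\big(1-\frac{r\sigma}{m-r}\big)\binom mr\leq\binom{m-\sigma}{r}$.
\end{proof}

The next proof starts from the random packing argument of Sauer and Spencer~\cite{SS}.

\begin{lem}\label{CapEmbed}
Let $G$ be almost complete with $m$ vertices, and let $F$ be $d$-degenerate with at most $\cp(G)$ vertices. Let $S$ be an independent set of \emph{roots} in $F$ such that $|S\cup\partial S|\leq m/8$ and every vertex of $F$ has at most $4d$ neighbours in $S$. Then for every injection $\phi:S\to V(G)$, there is an $F$-model in $G$ in which the branch set of each $u\in S$ contains $\phi(u)$.
\end{lem}

\begin{proof}
Let $\sigma:=m-\cp(G)\leq m/16$. Choose a random set $Z$ of $\sigma$ vertices outside $\phi(S)$. Call a non-edge $xy$ \emph{hard} if fewer than $\sigma/2$ vertices of $Z$ are adjacent to both $x$ and $y$. At most a $\frac1{16}$ fraction of the vertices outside $\phi(S)$ fail to be adjacent to both. So $xy$ is hard with probability at most $2^\sigma16^{-\sigma/2}=2^{-\sigma}$. Fix $Z$ so that at most $2^{-\sigma}z$ non-edges are hard.

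Extend $\phi$ to a random injection $V(F)\to V(G)\setminus Z$ in two stages. First map the vertices of $\partial S$ one at a time, each to a uniformly chosen unused vertex that is adjacent to the images of its neighbours in $S$. There are always at least $3m/4$ choices. Then map the rest of $F$ by a uniformly random injection into the unused vertices, of which there are at least $3m/4$.

Edges meeting $S$ are mapped to edges. Any other edge is mapped to a given non-edge with probability at most $8/m^2$. Call an edge of $F$ \emph{bad} if it is mapped to a non-edge. Since $F$ has at most $dm$ edges, the expected number of bad edges is at most $8dz/m<(\sigma+1)/8$. The expected number mapped to hard non-edges is less than $2^{-\sigma}(\sigma+1)/8\leq\frac18$. So some outcome has fewer than $(\sigma+1)/2$ bad edges, and none of them is mapped to a hard non-edge. Greedily repair each bad edge with its own common neighbour in $Z$.
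\end{proof}

\section{$H$-minor-free Graphs with $H$ Sparse}\label{Sparse}

This section proves Theorem~\ref{Exact}, so let $H$ be $d$-degenerate. The idea is that a graph with many cliques is covered by almost complete pieces. If a piece has capacity $t-j$, then only $O(j)$ disjoint paths lead from it to another piece, since otherwise $j$ vertices of $H$ could be moved there. We find a piece whose whole boundary has size $O(j)$, and delete its interior.

The first lemma chooses the vertices of $H$ to be moved. Let $L:=800d^2$ and $M:=18dL^{50d}$.

\begin{lem}\label{Split}
For each positive integer $j\leq t/(2M)$ there are disjoint sets $I,S\subseteq V(H)$ and a set $S_1\subseteq S$ such that:
\begin{itemize}
\item $\partial I\subseteq S$, and $|I|+|S|\leq Mj$, and $|I|\geq j+|S_1|$;
\item each vertex in $I$ has degree at most $4d$;
\item each vertex outside $I\cup S$ has at most $2d$ neighbours in $S$;
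\item the degrees of the vertices in $S\setminus S_1$ sum to at most $2t/25$.
\end{itemize}
\end{lem}

\begin{proof}
The intervals $(\frac{4dt}{iL},\frac{4dt}{i}]$, for $i=2jL^h$ with $0\leq h<50d$, are disjoint. The degrees in $H$ sum to at most $2dt$. So for one such $i$, the degrees lying in its interval sum to at most $t/25$. At least $t/2\geq i$ vertices have degree at most $4d$; let $I$ consist of $i$ of them.

Start with $S=\partial I$, and repeatedly add a vertex outside $I\cup S$ that has more than $2d$ neighbours in $S$. Since $H[S]$ has at most $d|S|$ edges, at the end $|S|\leq2|\partial I|\leq8di$. Let $S_1$ be the set of vertices in $S$ of degree greater than $4dt/i$. Then $|S_1|\leq i/2\leq i-j$. Finally, the vertices of $S$ with degree at most $\frac{4dt}{iL}$ have total degree at most $8di\cdot\frac{4dt}{iL}=t/25$.
\end{proof}

Let $\eta:=1/(10r^2)$ and $\gamma:=\eta/(Mr^4)$. Let $k_0$ be sufficiently large in terms of $d$, and let $k_0\leq k<t$ and $T:=\binom{t-1}{k}$. Call a graph \emph{rich} if it is nonempty and $H$-minor-free, and each of its vertices is in more than $T/t$ $k$-cliques. In Lemmas~\ref{Closure}--\ref{LeafCount}, $G$ is a rich graph.

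A \emph{core} is a set $C$ of exactly $\lceil(1-\gamma)t\rceil$ vertices, each with at most $\gamma t$ non-neighbours in $C$. Let $C^*\supseteq C$ be the set of all vertices with at most $\eta t$ non-neighbours in $C$.

\begin{lem}\label{Closure}
Let $C$ be a core. Then $|C^*\setminus C|\leq r\gamma t$, and each vertex of $C^*$ has at most $2\eta t$ non-neighbours in $C^*$. So $G[C^*]$ is almost complete. Its \emph{deficiency} $j(C):=t-\cp(G[C^*])$ satisfies $1\leq j(C)\leq r\gamma t$.
\end{lem}

\begin{proof}
Let $C\subseteq B\subseteq C^*$ with $x:=|B\setminus C|\leq\lceil r\gamma t\rceil$. Each vertex of $B$ has at most $\eta t+x\leq2\eta t$ non-neighbours in $B$. So $G[B]$ is almost complete and has at most $\gamma t^2/2+2\eta tx$ non-edges. Since $|B|\geq t/2$,
$$\cp(G[B])\geq(1-\gamma)t+x-64d\gamma t-256d\eta x\geq t-\tfrac12r\gamma t+\tfrac12x.$$
Lemma~\ref{CapEmbed} with $F=H$ and $S=\emptyset$ shows that $\cp(G[B])<t$. Hence $x<r\gamma t$ for every such $B$. So we may take $B=C^*$, and the claims follow.
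\end{proof}

\begin{lem}\label{Cores}
Let $R\subseteq V(G)$ be nonempty.
\begin{itemize}
\item[(a)] If $|\partial R|\leq2t$, then the neighbourhood of some vertex of $R$ contains a core.
\item[(b)] If $|\partial R|\leq t/2$, and $C$ is a core with $R\not\subseteq C^*$, then $R\cup\partial R$ contains a core $C'$ with $|C'\setminus C^*|\geq\eta t/2$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{constant} and Lemma~\ref{Degen} applied to $G[R]$, some $v\in R$ has degree at most $b:=(c_0d+2)t$ in $G$. Suppose that $G(v)$ contains no core. Then every induced subgraph of $G(v)$ with $m>(1-\gamma)t$ vertices has a vertex with more than $\gamma m/2$ non-neighbours. Indeed, otherwise that subgraph contains a core if $m\leq2t$, and contains an $H$-minor by Lemma~\ref{CapEmbed} if $m>2t$. So Lemma~\ref{Peel} applies with $a=(1-\gamma)t$, $q=\gamma/2$ and an integer $s$ that depends only on $d$. Since $a\leq(1-\gamma/2)(t-2)$, the number of $k$-cliques containing $v$ is at most
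$$b^s(1-\tfrac\gamma2)^{k-1-s}\binom{t-2}{k-1-s}\leq\Big(\frac{bk}{t-k}\Big)^se^{-\gamma k/4}\binom{t-2}{k-1}\leq k^{3s}e^{-\gamma k/4}\binom{t-2}{k-1}.$$
The last step uses $t/(t-k)\leq k+1$. For $k\geq k_0$ this is at most $\frac1{2k}\binom{t-2}{k-1}\leq T/t$, which contradicts richness.

(b) Apply (a) to $R\setminus C^*$, whose boundary lies in $\partial R\cup C^*$. We obtain $v\in R\setminus C^*$ and a core $C'$ in its neighbourhood. As $v$ has more than $\eta t$ non-neighbours in $C$, we have $|C'\setminus C|=|C\setminus C'|>\eta t$. Now use $|C^*\setminus C|\leq r\gamma t\leq\eta t/2$.
\end{proof}

\begin{lem}\label{Link}
Let $C$ and $C'$ be cores such that $D:=C'\setminus C^*$ has at least $\eta t/2$ vertices. Let $j:=j(C)$.
\begin{itemize}
\item[(a)] There do not exist $Mj$ disjoint paths from $C^*$ to $D$.
\item[(b)] If $j=1$ and $|D|\geq0.9t$, and $H$ has maximum degree at most $t/(20d)$, then there do not exist $\kappa$ disjoint paths from $C^*$ to $D$.
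\end{itemize}
\end{lem}

\begin{proof}
Suppose that the paths exist. We may assume that their internal vertices avoid $C^*\cup D$. Note that $G[D]$ is almost complete.

In each case we write $V(H)=V_1\cup V_2$, with no edge between $V_1\setminus V_2$ and $V_2\setminus V_1$, and assign one path to each vertex of $S:=V_1\cap V_2$. Let $F_1$ be $H[V_1]$ with the edges inside $S$ deleted. Let $F_2$ be $H[V_2]$ with the edges inside $S$ subdivided once. Both graphs are $d$-degenerate, and $S$ is independent in both. It suffices to find models of $F_1$ in $G[C^*]$ and of $F_2$ in $G[D]$ with $S$ rooted at the ends of the assigned paths. Together with the paths, these give an $H$-minor, which is a contradiction.

(a) Take $I,S,S_1$ from Lemma~\ref{Split}, and let $V_1:=V(H)\setminus I$ and $V_2:=I\cup S$. Then $F_2$ has at most $(d+1)Mj\leq|D|/8$ vertices, and each has at most $4d$ neighbours in $S$. So Lemma~\ref{CapEmbed} gives its model.

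For each $u\in S_1$, add to $F_1$ a new vertex $u'$ adjacent only to $u$, and use $u'$ as a root in place of $u$. The new graph has $t-|I|+|S_1|\leq t-j$ vertices, each adjacent to at most $2d$ roots. The roots and their neighbours number at most $2|S|+2t/25\leq|C^*|/8$. Apply Lemma~\ref{CapEmbed}, and then merge the branch sets of $u$ and $u'$.

(b) We have $\kappa\leq d$, and $H$ is not complete. So we can take $|S|=\kappa$ with $|V_1|\leq t-1$ and $|V_2|\leq(t+\kappa)/2$. Then $|V(F_1)|\leq\cp(G[C^*])$ and $|V(F_2)|\leq t/2+d^2\leq\cp(G[D])$. In both graphs, the roots and their neighbours number at most $t/20+d^2\leq t/10$. So Lemma~\ref{CapEmbed} gives both models.
\end{proof}

The next lemma is the heart of the proof. Minimal sets with small boundary are a familiar source of high connectivity. We lower the bound on the boundary until it matches the deficiency.

\begin{lem}\label{Leaf}
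There are a core $C$ and a nonempty set $R$ with $R\subseteq C^*\subseteq R\cup\partial R$ and $|\partial R|\leq2Mj(C)$.
\end{lem}

\begin{proof}
An \emph{$s$-region} is a nonempty set $R$ with $|\partial R|\leq s$. It is \emph{minimal} if no proper subset is an $s$-region, and \emph{small} if $R\subseteq C^*$ for some core $C$. Let $s_0:=2M\lfloor r\gamma t\rfloor$, so that $2s_0<\eta t/2$. We first prove:
\begin{itemize}
\item[$(*)$] If $R$ is a minimal $s$-region, $C\subseteq R\cup\partial R$ is a core, and $2Mj(C)\leq s\leq s_0$, then $R\subseteq C^*$.
\end{itemize}
Suppose not. Take $C'$ from Lemma~\ref{Cores}(b), and let $D:=C'\setminus C^*$. By Lemma~\ref{Link}(a) and Menger's theorem, $V(G)$ has a partition $X,Y_1,Y_2$ with $|X|\leq s/2$, with $C^*\subseteq X\cup Y_1$ and $D\subseteq X\cup Y_2$, and with no edge between $Y_1$ and $Y_2$. Both $C$ and $D$ lie in $R\cup\partial R$ and have more than $2s_0$ vertices. So $R$ meets both $Y_1$ and $Y_2$. For some $i$ we have $|Y_i\cap\partial R|\leq s/2$. The boundary of $R\cap Y_i$ lies in $X\cup(Y_i\cap\partial R)$. So $R\cap Y_i$ is an $s$-region, contrary to minimality. This proves $(*)$.

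By $(*)$ and Lemma~\ref{Cores}(a), every minimal $s_0$-region is small. Let $s\geq0$ be least such that every minimal $s$-region is small. If $s=0$, let $R$ be any minimal $0$-region. Otherwise, let $R'$ be a minimal $(s-1)$-region that is not small, and let $R\subseteq R'$ be a minimal $s$-region. In both cases $R\subseteq C^*$ for some core $C$.

By Lemma~\ref{Cores}(a), $R\cup\partial R$ contains a core, so $|R|\geq(1-\gamma)t-s_0>2\eta t$. Hence every vertex of $C^*\setminus R$ has a neighbour in $R$; that is, $C^*\subseteq R\cup\partial R$. If $s=0$ we are done. Otherwise $C\subseteq R'\cup\partial R'$ and $R'\not\subseteq C^*$. So $(*)$ applied to $R'$ gives $s-1<2Mj(C)$.
\end{proof}

\begin{lem}\label{LeafCount}
With $C$ and $R$ as in Lemma~\ref{Leaf}, let $j:=j(C)$ and $s:=|\partial R|$. Then $|R|\geq t-j-s$, and at most $\binom{t-j}{k}+sT/t$ $k$-cliques meet $R$. If $j\geq2$, then this number is at most $(t-j-s)T/t$.
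\end{lem}

\begin{proof}
We have $|R|\geq|C^*|-s\geq t-j-s$. A clique that meets $R$ lies in $A:=C^*\cup\partial R$. By Lemma~\ref{CapCount}, at most $\binom{t-j}{k}$ $k$-cliques lie in $C^*$. Each of the at most $s$ vertices in $A\setminus C^*$ has more than $\eta t$ non-neighbours in $C$, and thus at most $(1-\eta/2)(t-2)$ neighbours in $A$. So the number of $k$-cliques of $G[A]$ containing it is at most $(1-\eta/2)^{k-1}\binom{t-2}{k-1}\leq T/t$.

Now let $j\geq2$. Since $j+2s\leq5Mj\leq\min\{t/2,kj/4\}$,
\[\frac1T\binom{t-j}{k}\leq\Big(1-\frac kt\Big)^{j-1}\leq e^{-kj/(2t)}\leq\max\Big\{\frac12,1-\frac{kj}{4t}\Big\}\leq1-\frac{j+2s}{t}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Exact}]
(b) Let $c:=4M+1$. By induction on the number of vertices, it suffices to find in each nonempty $H$-minor-free graph a nonempty set $R$ that meets at most $|R|T/(t-c)$ $k$-cliques. If the graph is not rich, a single vertex will do. Otherwise use Lemma~\ref{LeafCount}. The case $j\geq2$ is immediate. If $j=1$, then $|R|\geq t-1-2M\geq(1+2M/t)(t-c)$, and $R$ meets at most $(1+2M/t)T$ $k$-cliques.

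(a) The lower bound is \eqref{cockade}. Let $\rho:=T/(t-\kappa)$, and suppose that $G$ is a smallest $H$-minor-free graph with $n\geq\kappa-1$ vertices and $\cliques(G,k)>\rho(n-\kappa+1)$. The convex function $\binom nk$ agrees with $\rho(n-\kappa+1)$ at $n=\kappa-1$ and at $n=t-1$. So $n\geq t$, and $\cliques(G,k)>T$.

No nonempty set $R$ meets at most $\min\{|R|,t\}T/t$ $k$-cliques. This follows from minimality if $n-|R|\geq\kappa-1$, and otherwise from the fact that $R$ meets every $k$-clique. In particular, $G$ is rich, and so has minimum degree at least $k-1$.

Moreover, $G$ is $\kappa$-connected. Otherwise $G$ is the union of two smaller graphs, of orders $n_1,n_2\geq k$, that share at most $\kappa-1$ vertices. Then $\cliques(G,k)\leq\rho(n_1+n_2-2\kappa+2)\leq\rho(n-\kappa+1)$.

Take $C$ and $R$ from Lemma~\ref{Leaf}. Lemma~\ref{LeafCount} now forces $j(C)=1$, so $|\partial R|\leq2M$. Since $\cliques(G,k)>T$, Lemma~\ref{CapCount} shows that $V(G)\neq C^*$. Lemma~\ref{Cores}(b), applied to $V(G)$, gives a core $C'$ for which $D:=C'\setminus C^*$ has at least $\eta t/2>2M$ vertices. Thus some vertex of $C'$ lies outside $R\cup\partial R$, and so $|C'\cap R|\leq\gamma t$. As $C^*\subseteq R\cup\partial R$, we get $|D|\geq(1-2\gamma)t-2M\geq0.9t$. By $\kappa$-connectivity there are $\kappa$ disjoint paths from $C^*$ to $D$, contrary to Lemma~\ref{Link}(b).
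\end{proof}

Now sum over $k$, using Lemma~\ref{Degen} for $k<k_0$. For $H$ as in Theorem~\ref{Exact}(a), an $H$-minor-free graph on $n\geq t$ vertices has at most $\frac{n-\kappa+1}{t-\kappa}2^{t-1}+t^{O(1)}n$ cliques in total, where the exponent depends on $d$. Cockades show that this is tight up to the error term. The bound of Fox and Wei~\cite{FW} for such $H$ is $2^{t+o(t)}n$.

The degree condition in Theorem~\ref{Exact}(a) cannot be dropped. Let $H$ be a large prism plus a dominant vertex, so $d=\kappa=4$. Take a 4-clique $X$ and many copies of $K_{t-5}$. In each copy, join all vertices but one, say $y$, to $X$. In an $H$-model, the branch sets meeting $X$ must form a 4-cut of $H$. Every such cut contains the dominant vertex and leaves a component with $t-5$ vertices. That component fills one copy with singleton branch sets, and then $\{y\}$ is not adjacent to the branch set of the dominant vertex. So there is no $H$-minor. For $k\geq5$, each copy adds $t-5$ vertices and at least $T-4\binom{t-3}{k-2}$ $k$-cliques. This beats \eqref{cockade} when $4k^2<t$ and $n$ is large.

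Next consider how large $k_0$ must be. Let $H$ be the $d$-th power of a long path, where $d\geq3$. Its vertex cover number is $\tau=\lfloor td/(d+1)\rfloor$. The join of $K_{\tau-1}$ with an independent set has no $H$-minor, since taking minors does not increase the vertex cover number. For large $t$ and $n$ it has about $(\frac{d}{d+1})^{k-1}\binom{t}{k-1}n$ $k$-cliques, whereas \eqref{cockade} gives about $\frac1k\binom t{k-1}n$. The former is larger for $k=\lfloor d\log d\rfloor$. Our proof gives a much larger value of $k_0$, but we expect this example to be essentially the worst.

\begin{conj}
Theorem~\ref{Exact} holds with $k_0=O(d\log d)$.
\end{conj}

\section{$H$-minor-free Graphs with $H$ Arbitrary}

This section proves Theorem~\ref{General}. Assume throughout that $\eps$ is sufficiently small, that $\eps^{-10}\leq k\leq\eps t$, and that $n\geq t$.

\begin{proof}[Proof of the upper bound]
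Let $\lambda:=\eps^5k$ and $B:=\beta(H,\lambda)$. If $n\leq B$, use $\binom nk\leq n(en/k)^{k-1}$. Now assume that $n>B$. Define $f$ as in Lemma~\ref{Peel} for the class of $H$-minor-free graphs. By \eqref{scale} and Lemma~\ref{Degen}, these graphs have degeneracy at most $c_0kB\leq k^2B$. So $\cliques(n,H,k)\leq n\,f(k^2B,k-1)$.

We apply Lemma~\ref{Peel} twice. By \eqref{scale}, $4B\geq2\beta(H,\lambda^{1/4})$. So Lemma~\ref{Dense} allows us to take
$$b=k^2B,\qquad a=4B,\qquad q=1/(512k^{1/4}),\qquad s=s_1:=\lceil\sqrt k\rceil.$$
Lemma~\ref{Dense} also allows us to take
$$b=4B,\qquad a=(1+\eps)B,\qquad q=1/(512\eps^2k),\qquad s=s_2:=\lceil1024\eps^2k\rceil.$$
With $i:=k-1-s_1-s_2$, and using $(k/i)^i\leq e^{k-i}$, we obtain
\begin{align*}
f(k^2B,k-1)&\leq(k^2B)^{s_1}\Big(\frac{4eB}{s_2}\Big)^{s_2}\Big(\frac{e(1+\eps)B}{i}\Big)^{i}\\
&\leq\Big(\frac{eB}{k}\Big)^{k-1}k^{3s_1}\Big(\frac{4k}{s_2}\Big)^{s_2}e^{\eps k+s_1+s_2+1}.
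\end{align*}
The last three factors have product $\exp\big(\eps k+O(\eps^2k\log\frac1\eps+\sqrt k\log k)\big)\leq e^{2\eps(k-1)}$.
\end{proof}

For the lower bound, call an integer $N\geq t-1$ \emph{feasible} if some $N$-vertex $H$-minor-free graph has at least $\frac12e^{-\eps k}\binom Nk$ $k$-cliques.

\begin{lem}\label{Copies}
If $N$ is feasible, then $\cliques(n,H,k)\geq n\big(e^{1-5\eps}\min\{n,N\}/k\big)^{k-1}$.
\end{lem}

\begin{proof}
By passing to a random induced subgraph, we may assume that $N\leq n$. Take $\lfloor n/N\rfloor$ disjoint copies and add isolated vertices. Since $H$ is connected, there is no $H$-minor. As $(k-1)!\leq k(k/e)^{k-1}$, the number of $k$-cliques is at least
$$\frac{ne^{-\eps k}}{4k}\binom{N-1}{k-1}\geq\frac{ne^{-\eps k}}{4k^2}\Big(\frac{e(N-k)}{k}\Big)^{k-1}.$$
Finally, $N-k\geq e^{-3\eps}N$ and $4k^2e^{\eps k}\leq e^{2\eps(k-1)}$.
\end{proof}

The next lemma uses the first moment argument of Bollob\'as, Catlin and Erd\H os~\cite{BCE}.

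\begin{lem}\label{Random}
Let $N\geq t-1$. Suppose that every $w:V(H)\to\{1,2,\dots\}$ with sum at most $N$ satisfies $\sum_{uv\in E(H)}(\eps/k)^{w(u)w(v)}\geq3N\log t$. Then $N$ is feasible.
\end{lem}

\begin{proof}
Take a random graph on $N$ vertices, with each edge missing independently with probability $q:=\eps/k$. There are at most $(t+1)^N\leq t^{2N}$ choices of branch sets. A choice with sizes $w(v)$ has all the required adjacencies with probability $\prod_{uv}(1-q^{w(u)w(v)})\leq t^{-3N}$. So an $H$-minor exists with probability at most $t^{-N}\leq\frac12e^{-\eps k}$. A given $k$-set is a clique with probability $(1-q)^{\binom k2}\geq e^{-\eps k}$. Hence, with probability at least $\frac12e^{-\eps k}$, that set is a clique and there is no $H$-minor. Sum over all $k$-sets.
\end{proof}

\begin{proof}[Proof of the rest of Theorem~\ref{General}]
Let $\lambda:=\eps^{-1}k\log^2t$ and $N:=\beta(H,\lambda)-1$. By \eqref{constant}, $N\leq2t\sqrt{\log t}$. Every $w$ with sum at most $N$ satisfies
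$$\sum_{uv\in E(H)}(\eps/k)^{w(u)w(v)}\geq\log^2t\sum_{uv\in E(H)}\lambda^{-w(u)w(v)}>t\log^2t\geq3N\log t.$$
The lower bound follows from Lemmas~\ref{Random} and~\ref{Copies}, since $N\geq e^{-\eps}\beta(H,\lambda)$.

For the last statement, let $Q:=\eps^{-6}\log^2t$. Call $k$ \emph{exceptional} if $\beta(H,\eps^5k)>e^\eps\beta(H,Q\eps^5k)$. For any other $k$, the two bounds give the stated formula. Cover the exceptional values greedily by disjoint intervals $[a,Qa)$ with $a$ exceptional. Each interval accounts for a separate drop in $\beta(H,\cdot)$ by a factor $e^\eps$. All these values of $\beta$ lie between $t$ and $t\log t$. So there are at most $\eps^{-1}\log\log t$ intervals.
\end{proof}

\section{$K_t$-minor-free Graphs}

\begin{proof}[Proof of Theorem~\ref{Complete}]
Fix a small $\eps>0$ and let $t\to\infty$. By hypothesis there are two possibilities. Either $\ell\to\infty$, or $\ell\geq2$ is eventually constant. In the latter case $k=\omega(t^{1/\ell^2})$, and also $k=o((t/\log t)^{1/(\ell-1)^2})$ if $\ell\geq3$.

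In both cases \eqref{constant} gives $\beta(K_t,\eps^5k)\leq(1+o(1))\ell t$. So the upper bound follows from Theorem~\ref{General}. By Lemma~\ref{Copies}, it remains to find a feasible $N\geq(1-3\eps)\ell t$.

First suppose that $\ell=2$. Let $p:=\lceil k/\eps\rceil=o(t)$ and $N:=2t-p-1$. Colour $N$ vertices randomly with $p$ colours, and form the corresponding complete multipartite graph. A $K_t$-model has at most $p$ singleton branch sets, so it needs at least $2t-p>N$ vertices. A given $k$-set is a clique with probability $\prod_{i<k}(1-i/p)\geq e^{-\eps k}$. So $N$ is feasible.

Otherwise, let $j:=\ell-1$ if $\ell$ is constant, and let $j:=\lfloor(1-\eps)(\ell-1)\rfloor$ if $\ell\to\infty$. Let $N:=\lfloor(1-\eps)(j+1)t\rfloor$, which is at least $(1-3\eps)\ell t$. If $w$ has sum at most $N$, then at least $\eps t$ vertices have weight at most $j$. Hence
$$\sum_{uv}(\eps/k)^{w(u)w(v)}\geq\tfrac14\eps^2t^2(\eps/k)^{j^2}.$$
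Since $N\leq2jt$, Lemma~\ref{Random} applies provided that
$$(k/\eps)^{j^2}\leq\frac{\eps^2t}{24j\log t}.$$
For constant $\ell$ this holds by hypothesis. If $\ell\to\infty$, then the left side is at most $t^{1-\eps}$ and the right side is $t^{1-o(1)}$.
\end{proof}

The same reasoning evaluates $\beta$ for other dense graphs. Let $H=K_{t/2,t/2}$ and $\lambda=t^{\alpha+o(1)}$, where $\alpha\in(0,1)$ is fixed and $1/\alpha$ is not an integer. Then
$$\beta(H,\lambda)=(1+o(1))\,t\,\min\{\tfrac12(i+j):i,j\in\mathbb N,\ ij>1/\alpha\}.$$
For the upper bound, use weight $i$ on one side and $j$ on the other. For the lower bound, note that if $\eps t$ vertices on one side have weight at most $i$, and $\eps t$ on the other side have weight at most $j$, then $ij>1/\alpha$. So by Theorem~\ref{General}, the first transitions for this graph occur near $k=t^{1/2},t^{1/4},t^{1/6},t^{1/9}$.

Theorem~\ref{Complete} locates the transition from $\ell=j+1$ to $\ell=j$ only up to a factor of order $(\log t)^{1/j^2}$. We expect that random graphs give its true position.

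\begin{conj}
For each fixed $j\geq2$, if $k=\omega((t/\log t)^{1/j^2})$ and $k=o(t)$, then
$$\cliques(n,K_t,k)\leq n\big((1+o(1))\,ejt/k\big)^{k-1}.$$
\end{conj}

\end{document}
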